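\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\hdepth}{hdepth}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Examples}[Theorem]{Examples}

\begin{document}

\title[Stable Stanley depth and Hilbert depth]{Stable Stanley depth and Hilbert depth of monomial ideals generated in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen conjectured that a squarefree monomial ideal $I$ generated in degree $d$ in $n$ variables has Stanley depth at least $d+\lfloor (n-d)/(d+1)\rfloor$. We prove a stable form of this bound up to a constant factor: a suitable direct sum of copies of $I$ has Stanley depth at least $d-1+\lfloor(1-2^{-1/d})(n-d+1)\rfloor$. We also show that every nonzero monomial ideal generated in degrees at most $d$ has Hilbert depth at least $\lfloor(1-2^{-1/d})n\rfloor$. Both bounds are asymptotically optimal up to a factor $\ln 2$. For ideals generated by arbitrary quadrics there is no linear bound.
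\end{abstract}
\maketitle

\section*{Introduction}
Let $K$ be a field, $S=K[x_1,\ldots,x_n]$, and $I\subset S$ a nonzero proper monomial ideal. Bir\'o, Howard, Keller, Trotter and Young \cite{BHKTY} showed that the graded maximal ideal has Stanley depth $\lceil n/2\rceil$. Okazaki \cite{O} obtained $\sdepth I\geq n-\lfloor \mu/2\rfloor$ for an ideal with $\mu$ generators, which gives no information once $\mu\geq 2n$. For arbitrary squarefree $I$, Fl\o ystad and Herzog \cite{FH} proved a lower bound of order $\sqrt{n}$.

One expects a linear bound if the generators have small degree. For $I$ generated by squarefree monomials of degree $d$, a conjecture of Shen \cite[Conjecture 2.6]{Sh2} predicts that
\begin{equation}\label{shen}
\sdepth I\geq d+\left\lfloor\frac{n-d}{d+1}\right\rfloor .
\end{equation}
The right hand side is the Hilbert depth of the squarefree Veronese ideal, see \cite{GLW} and \cite{BCK}. Here the Hilbert depth $\hdepth M$ of a graded module $M$ is the largest $k$ such that $(1-t)^kH_M(t)$ has no negative coefficient, where $H_M(t)$ is the Hilbert series in the standard grading; see \cite{U}. We define the \emph{stable Stanley depth} by
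\[
\sdepth_\infty I=\max_{m\geq 1}\ \sdepth I^{\oplus m}.
\]
Comparing Hilbert series gives $\sdepth I\leq\sdepth_\infty I\leq \hdepth I$. Thus (\ref{shen}) predicts that the last two invariants grow linearly in $n$ as well. We prove that they do, and we determine their least values up to an absolute constant factor. Our results stop short of (\ref{shen}) in two respects: we obtain no new bound for $m=1$, and we do not find the optimal constant. The constant in our bounds is
\[
\gamma_d=1-2^{-1/d}>\frac{\ln 2}{d+1}.
\]
(For the inequality put $y=(\ln 2)/d$ in $1-\exp(-y)>y/(1+y)$.)

In Section 1 we estimate a weighted alternating sum over the faces of a simplicial complex whose minimal nonfaces are small (Proposition~\ref{key}). The estimate does not depend on the number of minimal nonfaces.

In Section 2 we use it to cover the poset of a squarefree ideal by weighted intervals, and deduce the bound for $\sdepth_\infty I$, see Theorem~\ref{stable}. In Section 3 we show that $\hdepth I\geq\lfloor\gamma_dn\rfloor$ whenever $I$ is generated in degrees at most $d$, whether or not $I$ is squarefree (Theorem~\ref{hilbert}). The paper ends with ideals generated by quadrics whose Hilbert depth is at most $3\sqrt{n\ln n}$. So the hypothesis that $I$ is a monomial ideal cannot be dropped.

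\section{Alternating sums over a complex with small nonfaces}

By a simplicial complex on a finite set $V$ we mean any family $\Delta$ of subsets of $V$ which is closed under taking subsets. The empty family is allowed, and the elements of $V$ need not be faces. We set
\[
P_\Delta(x)=\sum_{B\in\Delta}(-x)^{|V\setminus B|}.
\]
If $\Delta$ consists of all subsets of $V$, then $P_\Delta(x)=(1-x)^{|V|}$.

In the following proof the faces are sorted by the first element of a given nonface which they omit. This is the branching rule of Monien and Speckenmeyer \cite{MS} for the satisfiability problem.

\begin{Proposition}\label{key}
Let $1\leq e\leq d$, and let $\Delta$ be a simplicial complex on a set $V$ with $a$ elements such that $e\leq|G|\leq d$ for each minimal nonface $G$. Let $\Lambda$ be a real linear form on the polynomials in $x$ of degree at most $a$, and set $\lambda(i,j)=\Lambda(x^i(1-x)^j)$ for $i,j\geq0$ with $i+j\leq a$. Assume that
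\begin{enumerate}
\item[(a)] $\lambda(i,j)\geq 0$ for all such $i,j$;
\item[(b)] $\lambda(i,j-1)\leq 2^{1/d}\lambda(i,j)$ if moreover $j\geq 1$ and $i\leq a-e$.
\end{enumerate}
Then $|\Lambda(P_\Delta)|\leq\lambda(0,a)$. In particular,
\begin{equation}\label{positive}
\sum_{B\subset V,\ B\notin\Delta}(-1)^{a-|B|}\Lambda(x^{a-|B|})\geq 0.
\end{equation}
\end{Proposition}

\begin{proof}
For disjoint subsets $C,D\subset V$ let
\[
\Delta(C,D)=\{B\subset V\setminus(C\cup D)\colon B\cup C\in\Delta\},
\]
viewed as a complex on $V\setminus(C\cup D)$. Set $i=|D|$ and $j=a-|C|-|D|$. We show by induction on $j$ that
\begin{equation}\label{claim}
|\Lambda(x^iP_{\Delta(C,D)})|\leq\lambda(i,j).
\end{equation}
The case $C=D=\emptyset$ is the first assertion.

If $C\notin\Delta$, then $P_{\Delta(C,D)}=0$. If $V\setminus D\in\Delta$, then $P_{\Delta(C,D)}=(1-x)^j$. In both cases (\ref{claim}) follows from (a), and for $j=0$ one of these cases occurs.

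Now let $C\in\Delta$ and $V\setminus D\notin\Delta$. Choose a minimal nonface $G\subset V\setminus D$. Since $|G|\geq e$, we have $i\leq a-e$. Since $G\not\subset C$, we may write $G\setminus C=\{v_1,\ldots,v_r\}$ with $1\leq r\leq\min\{d,j\}$. For $l=1,\ldots,r$ set
\[
\Delta_l=\Delta(C\cup\{v_1,\ldots,v_{l-1}\},\,D\cup\{v_l\}).
\]
This is a complex on a set with $j-l$ elements. Each face of $\Delta(C,D)$ omits one of $v_1,\ldots,v_r$. The faces for which $v_l$ is the first omitted element are precisely the sets $\{v_1,\ldots,v_{l-1}\}\cup B$ with $B\in\Delta_l$. Hence
\[
P_{\Delta(C,D)}=-x\sum_{l=1}^rP_{\Delta_l}.
\]
From $x=1-(1-x)$ we get $\lambda(i+1,j-l)=\lambda(i,j-l)-\lambda(i,j-l+1)$. Therefore the induction hypothesis yields
\[
|\Lambda(x^iP_{\Delta(C,D)})|\leq\sum_{l=1}^r\lambda(i+1,j-l)=\lambda(i,j-r)-\lambda(i,j).
\]
Applying (b) $r$ times we find $\lambda(i,j-r)\leq2^{r/d}\lambda(i,j)\leq 2\lambda(i,j)$, and (\ref{claim}) follows.

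Finally, the sum in (\ref{positive}) equals $\Lambda((1-x)^a-P_\Delta)=\lambda(0,a)-\Lambda(P_\Delta)$.
\end{proof}

\section{Weighted intervals and a lower bound for the stable Stanley depth}

A Stanley decomposition of a finitely generated $\mathbb Z^n$-graded $S$-module $M$ is a finite direct sum $M=\bigoplus_\nu u_\nu K[Z_\nu]$ of $K$-vector spaces, where $u_\nu\in M$ is homogeneous, $Z_\nu$ is a set of variables and $u_\nu K[Z_\nu]$ is free over $K[Z_\nu]$. The Stanley depth $\sdepth M$ is the largest value of $\min_\nu|Z_\nu|$ among these decompositions.

For $F\subset[n]$ we write $x_F=\prod_{i\in F}x_i$ and $K[F]=K[x_i\colon i\in F]$. For a squarefree monomial ideal $I$ let $U_I=\{F\subset[n]\colon x_F\in I\}$. An interval is a set $[A,T]=\{F\colon A\subset F\subset T\}$ with $A\subset T$, and $T$ is called its top. Herzog, Vladoiu and Zheng \cite{HVZ} showed that $\sdepth I$ can be computed from the partitions of $U_I$ into intervals. To treat $I^{\oplus m}$ we cover $U_I$ exactly $m$ times instead. As in Shen's upper-discrete partitions \cite{Sh1}, all our intervals with more than one element will have tops of the same cardinality.

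\begin{Theorem}\label{stable}
Let $1\leq e\leq d$, and let $I\subset S$ be a nonzero squarefree monomial ideal whose minimal generators have degrees between $e$ and $d$. Then there exists $m\geq1$ such that
\[
\sdepth I^{\oplus m}\geq e-1+\lfloor\gamma_d(n-e+1)\rfloor .
\]
If $K$ is infinite, one may take $m=n!$.
\end{Theorem}

\begin{proof}
Let $k$ be the number on the right hand side. Then $k\geq e-1$ and
\begin{equation}\label{choice}
n-k\geq 2^{-1/d}(n-e+1)>0.
\end{equation}
For $A\subset[n]$ with $|A|\leq k$ we define
\[
w(A)=\sum_{B\subset A,\ B\in U_I}(-1)^{|A\setminus B|}\binom{n-|B|}{k-|B|}^{-1}.
\]
Notice that $n!\,w(A)$ is an integer, and that $w(A)=0$ if $A\notin U_I$. We give the weight $w(A)$ to each interval $[A,T]$ with $A\in U_I$ and $|T|=k$. We give the weight $1$ to each interval $[F,F]$ with $F\in U_I$ and $|F|>k$. All these intervals lie in $U_I$.

The intervals containing a given $F\in U_I$ have total weight $1$. This is clear if $|F|>k$. If $|F|\leq k$, then $F$ lies in $\binom{n-|F|}{k-|F|}$ sets $T$ of cardinality $k$, while M\"obius inversion gives
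\[
\sum_{A\subset F}w(A)=\binom{n-|F|}{k-|F|}^{-1}.
\]

Next we show that $w(A)\geq0$. Let $a=|A|\leq k$, and let $\Delta$ be the complex on $A$ whose faces are the subsets not belonging to $U_I$. Its minimal nonfaces are supports of minimal generators of $I$. We set
\[
\Lambda(f)=(n-k)\int_0^1f(x)\,x^{k-a}(1-x)^{n-k-1}\,dx.
\]
By Euler's beta integral,
\[
\lambda(i,j)=(n-k)\frac{(k-a+i)!\,(n-k-1+j)!}{(n-a+i+j)!}>0.
\]
In particular $\Lambda(x^{a-b})=\binom{n-b}{k-b}^{-1}$ for $0\leq b\leq a$, so that $w(A)$ is the sum in (\ref{positive}). For $j\geq 1$ and $i\leq a-e$ we have, by (\ref{choice}),
\[
\frac{\lambda(i,j-1)}{\lambda(i,j)}=1+\frac{k-a+i+1}{n-k-1+j}\leq1+\frac{k-e+1}{n-k}=\frac{n-e+1}{n-k}\leq 2^{1/d}.
\]
Thus Proposition~\ref{key} gives $w(A)\geq 0$.

Now we list each interval with multiplicity $n!$ times its weight. Every element of $U_I$ lies in exactly $n!$ members of this list, and every top has at least $k$ elements. The theorem follows from Lemma~\ref{lift} below.
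\end{proof}

The lemma is an instance of the passage from Hilbert decompositions to Stanley decompositions by a sufficiently general choice of generators, see \cite{BKU1} and \cite{IKM}.

\begin{Lemma}\label{lift}
Let $[A_\nu,T_\nu]\subset U_I$, $\nu=1,\ldots,N$, be intervals with $|T_\nu|\geq k$, and assume that each element of $U_I$ lies in $[A_\nu,T_\nu]$ for exactly $m\geq 1$ indices $\nu$. Then $\sdepth I^{\oplus mr}\geq k$ for some $r\geq 1$. If $K$ is infinite, one may take $r=1$.
\end{Lemma}

\begin{proof}
Suppose first that $K$ contains distinct elements $\xi_1,\ldots,\xi_N$, and set $v_\nu=(1,\xi_\nu,\ldots,\xi_\nu^{m-1})$. By Vandermonde's determinant any $m$ of these vectors form a basis of $K^m$. We claim that
\[
I^{\oplus m}=\bigoplus_{\nu=1}^N x_{A_\nu}v_\nu\,K[T_\nu].
\]
Indeed, let $u\in I$ be a monomial. The $\nu$th summand is nonzero in the multidegree of $u$ if and only if $A_\nu\subset\supp u\subset T_\nu$, and then its component is $Kuv_\nu$. This happens for exactly $m$ indices, and the corresponding elements $uv_\nu$ form a basis of $uK^m$.

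If $K$ has fewer than $N$ elements, choose a finite extension $L$ with at least $N$ elements, and let $r=[L:K]$. We decompose $I^{\oplus m}\otimes_KL$ as above. As an $S$-module it is isomorphic to $I^{\oplus mr}$, and a $K$-basis of $L$ splits the $\nu$th summand into $r$ free $K[T_\nu]$-modules of rank one.
\end{proof}

Theorem~\ref{stable} has the right order of magnitude in both $n$ and $d$.

\begin{Corollary}\label{order}
Let $1\leq d\leq n$, and let $s(n,d)$ be the least stable Stanley depth of a nonzero ideal of $S$ generated by squarefree monomials of degree $d$. Then
\[
d-1+\left\lfloor \ln2\cdot\frac{n-d+1}{d+1}\right\rfloor\leq s(n,d)\leq d+\left\lfloor\frac{n-d}{d+1}\right\rfloor.
\]
The same inequalities hold for the least Hilbert depth of these ideals.
\end{Corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{stable} with $e=d$. Let $I$ be generated by all squarefree monomials of degree $d$. The coefficient of $t^{d+1}$ in $(1-t)^kH_I(t)$ is $\binom{n}{d+1}-(k-d)\binom nd$, which is negative for $k>d+(n-d)/(d+1)$. Since $\sdepth_\infty I\leq\hdepth I$, this gives the upper bound.
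\end{proof}

The simplest form of splitting the variables (see \cite[Section 2]{HPV}) extends the bound to generators of any degree.

\begin{Corollary}
Let $I$ be a nonzero squarefree monomial ideal, $d\geq 1$ and $\emptyset\neq Y\subset[n]$. If $|Y\cap\supp u|\leq d$ for each minimal generator $u$ of $I$, then $\sdepth_\infty I\geq\lfloor\gamma_d|Y|\rfloor$.
\end{Corollary}

\begin{proof}
For $G\subset[n]\setminus Y$ let $I_G=(I:x_G)\cap K[Y]$. Then
\[
I=\bigoplus_{G}\,x_GK[G]\otimes_KI_G.
\]
Each $I_G$ is zero, equals $K[Y]$, or satisfies the hypothesis of Theorem~\ref{stable} with $e=1$. It remains to take a common multiple of the numbers $m$ belonging to the ideals $I_G$.
\end{proof}

\begin{Examples}
(i) Let $I=(x_1,x_2,x_3,x_4)$ and $n=4$, so that $k=2$. Then $w(\{i\})=w(\{i,j\})=1/3$. Thus the twelve intervals $[\{i\},\{i,j\}]$ and the six intervals $[\{i,j\},\{i,j\}]$ cover each set with one or two elements three times.

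(ii) With our weights the constant $\gamma_d$ cannot be increased. Suppose that $A$ is the disjoint union of the supports of two generators of degree $d$, and contains the support of no other generator. If $n\to\infty$ and $k/n\to\gamma\in(0,1)$, then
\[
\binom{n-2d}{k-2d}w(A)\longrightarrow 2(1-\gamma)^d-1,
\]
and the limit is negative for $\gamma>\gamma_d$. An improvement would need weights which depend on the top of an interval as well.
\end{Examples}

\section{Hilbert depth and the degrees of the generators}

Polarization preserves $n-\hdepth I$ but increases $n$, so it does not reduce the next result to the squarefree case. Instead we write each monomial as a word in the variables and apply Proposition~\ref{key} to the set of positions in this word.

\begin{Theorem}\label{hilbert}
Let $I\subset S$ be a nonzero proper monomial ideal generated in degrees at most $d$. Then
\[
\hdepth I\geq\lfloor\gamma_dn\rfloor .
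\]
\end{Theorem}

\begin{proof}
Let $k=\lfloor\gamma_dn\rfloor$, so that $n/(n-k)\leq2^{1/d}$. We fix $a\geq0$ and show that the coefficient
\[
c_a=\sum_{i=0}^a(-1)^i\binom ki\dim_KI_{a-i}
\]
of $t^a$ in $(1-t)^kH_I(t)$ is nonnegative. Set $N=n+a-1$, and write $(y)_i=y(y-1)\cdots(y-i+1)$.

For a word $\omega\in[n]^a$ and $B\subset[a]$ let $x_{\omega,B}=\prod_{l\in B}x_{\omega_l}$. We give a word the weight $\pi(\omega)=b_1!\cdots b_n!$, where $b_i$ is the number of occurrences of the letter $i$. The words of length $b$ which represent a given monomial of degree $b$ have total weight $b!$. Moreover, if a new position is added to a word of length $b$ and filled in all $n$ ways, then the weight is multiplied in total by $\sum_i(b_i+1)=n+b$. Hence for each $B\subset[a]$ with $|B|=a-i$ we have
\begin{equation}\label{words}
\sum_{\omega\colon x_{\omega,B}\in I}\pi(\omega)=(a-i)!\,(N)_i\,\dim_KI_{a-i}.
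\end{equation}

Define $\Lambda$ by $\Lambda(x^i)=(k)_i/(N)_i$ for $0\leq i\leq a$. This is the probability that a random $k$-subset of $[N]$ contains $i$ given elements. By inclusion and exclusion, $\lambda(i,j)$ is the probability that it contains $i$ given elements and avoids $j$ others, that is,
\[
\lambda(i,j)=\frac{(k)_i\,(N-k)_j}{(N)_{i+j}}\geq 0.
\]
For $j\geq1$ and $i+j\leq a$ we have $N-k-j+1\geq n-k$, and therefore
\[
\lambda(i,j-1)=\Bigl(1+\frac{k-i}{N-k-j+1}\Bigr)\lambda(i,j)\leq\frac{n}{n-k}\,\lambda(i,j)\leq2^{1/d}\lambda(i,j).
\]

For each $\omega$ the sets $B$ with $x_{\omega,B}\notin I$ form a simplicial complex on $[a]$. If $B$ is a minimal nonface, then $x_{\omega,B}$ is a minimal generator of $I$, so that $1\leq|B|\leq d$. Thus (\ref{positive}) holds for this complex. We multiply it by $\pi(\omega)$, sum over $\omega$ and use (\ref{words}) to obtain
\[
0\leq\sum_{i=0}^a(-1)^i\binom ai\frac{(k)_i}{(N)_i}\,(a-i)!\,(N)_i\,\dim_KI_{a-i}=a!\,c_a,
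\]
as desired.
\end{proof}

Bruns, Krattenthaler and Uliczka \cite{BKU2} showed that $(x_1,\ldots,x_n)^d$ has Hilbert depth $\lceil n/(d+1)\rceil$. So the constant in Theorem~\ref{hilbert} is again optimal up to a factor $\ln2$.

The theorem carries over to any graded ideal which has an initial ideal generated in degrees at most $d$. It is not enough, however, that the ideal itself be generated in these degrees.

\begin{Proposition}\label{quadrics}
For all sufficiently large $n$ there is a nonzero ideal $J\subset S$ generated by quadrics with $\hdepth J\leq3\sqrt{n\ln n}$.
\end{Proposition}

\begin{proof}
Let $b=\lceil\sqrt{n\ln n}\,\rceil$, $a=b-1$ and $q=n-a$. We rename the variables $y_1,\ldots,y_a,z_1,\ldots,z_q$ and set
\[
J=(y_1,\ldots,y_a)^2+\Bigl(\sum_{i+j=l}y_iz_j\colon l=2,\ldots,n\Bigr).
\]
Let $R=K[z_1,\ldots,z_q]$. Then $S/J=R\oplus M(-1)$, where $M$ is the cokernel of the map $\varphi\colon R(-1)^{n-1}\to R^a$ given by the band matrix $(z_{l-i})$, with $z_j=0$ for $j\notin[q]$. At each nonzero point over $\bar K$ the transpose of this matrix describes the multiplication by a nonzero polynomial in one variable, and so has rank $a$. Hence the ideal of maximal minors has grade $q=(n-1)-a+1$. Under this condition the Buchsbaum--Rim complex resolves $M$, see \cite[Theorem A2.10]{E}, and so the kernel of $\varphi$ is generated in degree $a+1$. For $0\leq j\leq a$ it follows that
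\[
\dim_KM_j=a\binom{q+j-1}{j}-(n-1)\binom{q+j-2}{j-1}=(a-j)\binom{q+j-2}{j}.
\]
In particular $M_j=0$ for $j\geq a$. Therefore
\begin{equation}\label{series}
H_J(t)=(1-t)^{-n}-(1-t)^{-q}-t\,g(t)-t\,h(t),
\end{equation}
where
\begin{align*}
g(t)&=\sum_{j\geq0}(a-j)\binom{q+j-2}{j}t^j=\frac{a}{(1-t)^{q-1}}-\frac{(q-1)t}{(1-t)^q},\\
h(t)&=\sum_{j>a}(j-a)\binom{q+j-2}{j}t^j=\binom{n-1}{b}t^b\int_0^1\frac{ab\,u(1-u)^{a-1}}{(1-ut)^n}\,du.
\end{align*}
The last equation is checked by expanding $(1-ut)^{-n}$ and integrating term by term.

Let $\rho=b/n$. We may assume that $\rho\leq1/2$. The function $ab\,u(1-u)^{a-1}$ is a probability density on $[0,1]$ with mean $2/(b+1)$, and $(1+u\rho)^{-n}\geq\exp(-bu)$. So by Jensen's inequality the integral is at least $\exp(-2)$ at $t=-\rho$. Using $\binom{n-1}{b}\geq(n-b)^b/b!$, $b!\leq b^{b+1}\exp(1-b)$ and $1-\rho\geq\exp(-2\rho)$, we get
\[
\rho\,|h(-\rho)|\geq n^{-1}\exp(b-3-2b^2/n).
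\]
At $t=-\rho$ the first three terms in (\ref{series}) together have absolute value at most $1+b$. Since $b^2/n=\ln n+o(1)$, it follows for large $n$ that
\begin{equation}\label{below}
|H_J(-\rho)|\geq n^{-1}\exp(b-4-2b^2/n).
\end{equation}

Now let $k=\hdepth J$. The series $f(t)=(1-t)^kH_J(t)$ has nonnegative coefficients, so $|f(-\rho)|\leq f(\rho)\leq(1-\rho)^{k-n}$. As $-\ln(1-\rho)\leq\rho+\rho^2$, this gives
\[
|H_J(-\rho)|\leq(1-\rho)^{-n}\Bigl(\frac{1-\rho}{1+\rho}\Bigr)^k\leq\exp(b+b^2/n-2kb/n).
\]
Comparing with (\ref{below}) we obtain $2kb/n\leq\ln n+3b^2/n+4$. Hence $k\leq(2+o(1))\sqrt{n\ln n}$.
\end{proof}

\end{document}
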